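\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\LS}{\mathcal S}
\newcommand{\LF}{\mathcal F}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\tr}{\tilde\rho}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\fil}{fill}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Brownian Excursions and the FKG Inequality\\ for Non-Simple CLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\kappa\in(4,8)$, we show that the filled loops of $\CLE_\kappa$ are positively associated if and only if $\kappa\le 6$. The proof takes place in the continuum. It rests on a construction of the outer boundary of $\SLE_\kappa(\rho)$ from $\CLE_\kappa$ and Brownian excursions, which extends a theorem of Werner and Wu to every $\kappa\in(4,8)$.
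\end{abstract}

\section{Introduction}

Conformal loop ensembles (CLE) were defined by Sheffield \cite{She09} to describe the collection of all interfaces of a critical planar lattice model. They are indexed by $\kappa\in(8/3,8)$. When $\kappa\le4$ the loops are simple and disjoint. When $\kappa>4$ they touch themselves, each other and the boundary, and they correspond to the random-cluster model with cluster weight $q=4\cos^2(4\pi/\kappa)$. In particular $\CLE_6$ is the limit of critical percolation \cite{CN06}, and $\CLE_{16/3}$ is the limit of the FK-Ising model \cite{KS19}.

One of the basic tools for lattice models is the FKG inequality, which says that increasing events are positively correlated. Simple CLEs satisfy it, because they are the cluster boundaries of a Poisson process of Brownian loops \cite{SW12}. The same description shows that adding Brownian excursions to a simple CLE produces $\SLE_\kappa(\rho)$ curves \cite{WW13}. As Sheffield and Werner point out \cite[Section 12]{SW12}, there is no direct analogue of the loop-soup construction for $\kappa\in(4,8)$. It is therefore natural to ask which of these two properties survive for non-simple loops. In this paper we answer the question for the outer boundaries of the loops.

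For a loop $\gamma$, let $\fil(\gamma)$ be the complement of the unbounded component of $\C\setminus\gamma$. For two collections of loops, write $\Gamma\preceq\Gamma'$ if each filled loop of $\Gamma$ is contained in a filled loop of $\Gamma'$. For simple loops this is the usual order. A typical increasing event is that some loop joins two given connected sets, both attached to the boundary. We call $\Gamma$ \emph{positively associated} if $\Cov(F(\Gamma),G(\Gamma))\ge0$ for all bounded measurable $F,G$ that are increasing for $\preceq$.

\begin{theorem}\label{thm::fkg}
Fix $\kappa\in(4,8)$ and let $\Gamma$ be a $\CLE_\kappa$ in the upper half-plane $\HH$.
\begin{enumerate}
\item[(i)] If $\kappa\le6$, then $\Gamma$ is positively associated.
\item[(ii)] If $\kappa>6$, it is not. More precisely, let $D_1,D_2$ be open discs centred on $\R$ with disjoint closures, and let $I_j\subset D_j\cap\R$ be non-trivial closed intervals. The events
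\[
E_j=\{\text{every loop that meets $I_j$ is contained in $D_j$}\}
\]
are decreasing, and $\PP[E_1\cap E_2]<\PP[E_1]\,\PP[E_2]$.
\end{enumerate}
\end{theorem}

To state the Brownian constructions, set
\begin{equation}\label{eqn::constants}
c=c(\kappa)=\frac{(6-\kappa)(3\kappa-8)}{2\kappa},\qquad
\alpha(\kappa,\rho)=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa}.
\end{equation}
For a closed set $E\subset\overline\HH$, let $\Gamma[E]$ be the union of $E$ and of the loops of $\Gamma$ that meet $E$. For an open boundary arc $J$, let $U_J(E)$ be the set of points of $\HH$ that can be joined to $J$ by a path avoiding $E$. For $\beta\ge0$, let $R_\beta$ be the union of $[0,\infty]$ and of a Poisson process of Brownian excursions with both endpoints in $(0,\infty)$. The intensity is chosen so that the left boundary of $R_\beta$ is a one-sided restriction sample of exponent $\beta$; see \eqref{eqn::restriction}.

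\begin{theorem}\label{thm::excursions}
Fix $\kappa\in(4,8)$ and $\rho\ge\kappa-6$, and set $\beta=\alpha(\kappa,\rho)$. Let $\Gamma$ be a $\CLE_\kappa$ in $\HH$ independent of $R_\beta$. Let $\eta$ be an $\SLE_\kappa(\rho)$ from $0$ to $\infty$ with force point $0^+$. Then, for every open arc $J\subset(-\infty,0)$,
\[
U_J(\Gamma[R_\beta])\overset{d}{=}U_J(\eta).
\]
In other words, $\Gamma[R_\beta]$ and $\eta$ have the same left boundary in law.
\end{theorem}

There is a companion statement for Brownian loops. The loop measure $\mu$ and simple hulls are defined in Section \ref{subsec::hulls}.

\begin{theorem}\label{thm::loops}
Fix $\kappa\in(4,8)$ and a simple hull $K$, and set $J=\partial\HH\setminus K$. Let $\Gamma$ and $\Gamma'$ be $\CLE_\kappa$'s in $\HH$ and in $\HH\setminus K$ respectively. Let $K^+$ be the union of $K$ and of the loops that meet $K$ in an independent Poisson process of intensity $|c|\mu$. Then
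\[
U_J(\Gamma'[K^+])\overset{d}{=}U_J(\Gamma[K])\quad\text{if }\kappa\le6,
\qquad
U_J(\Gamma[K^+])\overset{d}{=}U_J(\Gamma'[K])\quad\text{if }\kappa\ge6.
\]
\end{theorem}

The value $6$ enters the two halves of Theorem \ref{thm::fkg} in different ways. Ordinary $\SLE_\kappa$ is covered by Theorem \ref{thm::excursions} exactly when $\alpha(\kappa,0)=(6-\kappa)/(2\kappa)$ is non-negative. In that case, moving the starting point of the curve amounts to adding excursions. This gives a monotonicity, which we turn into positive association by It\^o's formula. When $\kappa>6$ the constant $c$ is negative, and this makes distant parts of the ensemble repel each other.

All three theorems concern outer boundaries. We make no claim about the way the loops wind inside their fillings, and Theorem \ref{thm::loops} does not build $\CLE_\kappa$ from a loop soup alone.

\smallbreak
\noindent\textbf{Relation to previous results.}
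For $\kappa\in(8/3,4]$, Theorem \ref{thm::excursions} is due to Werner and Wu \cite{WW13}, and the analogues of Theorems \ref{thm::fkg}(i) and \ref{thm::loops} follow from \cite{SW12}. For $\kappa=6$ and $\kappa=16/3$, positive association is inherited from the lattice. The recent preprints \cite{OAI26a,OAI26b} announce the convergence of random-cluster interfaces and of whole-plane loop collections for all $1\le q\le4$. Passing the lattice inequality to the limit should then give another proof of Theorem \ref{thm::fkg}(i), even for an order that sees the inside of the loops. We do not use these preprints, and they do not treat $\kappa>6$. To our knowledge, Theorems \ref{thm::fkg}(ii), \ref{thm::excursions} and \ref{thm::loops} are new, and so is a continuum proof of Theorem \ref{thm::fkg}(i).

Our main inputs are the restriction martingales of \cite{LSW03,Dub05} and the interaction of flow lines with counterflow lines \cite{MS16a}, in the form that underlies CLE percolation \cite{MSW17}. Conditioning two explorations in both orders is the idea behind Dub\'edat's commutation relations \cite{Dub07}. Deducing positive correlations from the sign of a derivative goes back at least to Herbst and Pitt \cite{HP91}. The use of hypoellipticity for SLE observables follows \cite{Dub15,PW19}.

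\section{Preliminaries}

\noindent\textbf{Notations.} We include $\infty$ in $\partial\HH$ and in $\overline\HH$. Compactness, diameters of loops and Hausdorff convergence refer to the spherical metric. A curve and its range are denoted by the same letter.

\subsection{Hulls and Brownian measures}\label{subsec::hulls}

A \emph{hull} is a compact subset of $\overline\HH$ each of whose components meets $\partial\HH$. A hull $K$ is \emph{simple} if it is connected, it does not contain $\partial\HH$, and $\HH\setminus K$ is a simply connected domain with locally connected boundary.

Let $B$ be a hull with $0\notin B$, and let $H_B$ be the component of $\HH\setminus B$ that has $0$ on its boundary. Let $x_B$ be the first point of $B\cup\{\infty\}$ on $(0,\infty]$. Let $\Phi_B:H_B\to\HH$ be a conformal map sending $0$ to $0$ and the arc $(0,x_B)$ onto $(0,\infty)$. If $B\cap[0,\infty]=\emptyset$, we normalise it by $\Phi_B(z)\sim z$ at infinity. With the appropriate multiple of $\beta$ as intensity, the Poisson process of excursions satisfies \cite[Section 4]{Wer05}
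\begin{equation}\label{eqn::restriction}
\PP[R_\beta\cap B=\emptyset]=\Phi_B'(0)^\beta\,1_{\{B\cap[0,\infty]=\emptyset\}}.
\end{equation}

Let $\mu$ be the Brownian loop measure in $\HH$ \cite{LW04}, normalised as in \eqref{eqn::schwarzian} below. Write $m(B,K)$ for the $\mu$-mass of the loops that meet both $B$ and $K$. This quantity is M\"obius invariant and is finite for disjoint hulls. It is positive if each of the two hulls contains a non-trivial continuum in $\HH$.

\begin{lemma}\label{lem::law}
Let $J$ be an open boundary arc and let $E,E'$ be random closed sets. Suppose that $\PP[E\cap A=\emptyset]=\PP[E'\cap A=\emptyset]$ for every hull $A$ with $A\cap\partial\HH\subset J$. Then $U_J(E)\overset{d}{=}U_J(E')$.
\end{lemma}
\begin{proof}
Consider the countable family of such hulls that are finite unions of closed dyadic squares. A compact set $C\subset\HH$ lies in $U_J(E)$ if and only if it is contained in a member of this family that avoids $E$. The family is closed under finite unions. By inclusion--exclusion and monotone limits, $\PP[C\subset U_J(E)]=\PP[C\subset U_J(E')]$ for all $C$. These probabilities determine the law of a random open set.
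\end{proof}

\subsection{SLE processes}

For $\rho>-2$, the $\SLE_\kappa(\rho)$ from $0$ to $\infty$ with force point $0^+$ is the Loewner chain $(g_t,K_t)$ driven by the solution of
\begin{equation}\label{eqn::sde}
dW_t=\sqrt\kappa\,d\omega_t+\frac{\rho\,dt}{W_t-O_t},\qquad
dO_t=\frac{2\,dt}{O_t-W_t},\qquad O_t\ge W_t,
\end{equation}
with $W_0=O_0=0$, where $\omega$ is a standard Brownian motion. It is generated by a continuous transient curve \cite{MS16a}.

Fix a hull $B$ with $0\notin B$ and set $T=\inf\{t:K_t\cap B\ne\emptyset\}$. For $t<T$, let $\tilde g_t$ be the normalised map of $\Phi_B(K_t)$, and set $h_t=\tilde g_t\circ\Phi_B\circ g_t^{-1}$. With $S$ denoting the Schwarzian derivative, we have \cite{LSW03,LW04}
\begin{equation}\label{eqn::schwarzian}
m(K_t,B)=-\frac16\int_0^tSh_s(W_s)\,ds.
\end{equation}
Define
\[
M_t=h_t'(W_t)^{\frac{6-\kappa}{2\kappa}}\,h_t'(O_t)^{\frac{\rho(\rho+4-\kappa)}{4\kappa}}
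\left(\frac{h_t(O_t)-h_t(W_t)}{O_t-W_t}\right)^{\frac\rho\kappa}e^{c\,m(K_t,B)}.
\]
The three exponents add up to $\alpha(\kappa,\rho)$. Hence
\begin{equation}\label{eqn::M_zero}
M_t=h_t'(W_t)^{\alpha(\kappa,\rho)}e^{c\,m(K_t,B)}\qquad\text{whenever }O_t=W_t.
\end{equation}

\begin{lemma}\label{lem::mart}
Let $\sigma$ be a stopping time. On the event $\{\sigma<T\}$, the law of $\SLE_\kappa(\rho)$ in $H_B$ from $0$ to $x_B$, stopped at $\sigma$, has density $M_\sigma/M_0$ with respect to the law of $\SLE_\kappa(\rho)$ in $\HH$ stopped at $\sigma$.

If $\kappa<4$, $B\cap[0,\infty]=\emptyset$ and $\zeta$ is an $\SLE_\kappa(\rho)$ in $\HH$, then
\begin{equation}\label{eqn::simple_restriction}
\E\big[e^{c\,m(\zeta,B)}1_{\{\zeta\cap B=\emptyset\}}\big]=\Phi_B'(0)^{\alpha(\kappa,\rho)}.
\end{equation}
\end{lemma}
\begin{proof}
Both statements are standard \cite{Dub05,WW13}, and we recall the argument. By \cite[Lemma 1]{Dub05}, $M$ is a local martingale on $[0,T)$. That computation uses only that $\Phi_B$ is conformal near $K_t$ and real on the real line there. After weighting by $M$, the drift of $W$ becomes
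\[
\Big(3-\frac\kappa2\Big)\frac{h_t''(W_t)}{h_t'(W_t)}+\frac{\rho\,h_t'(W_t)}{h_t(W_t)-h_t(O_t)}.
\]
Moreover,
\[
dh_t(W_t)=h_t'(W_t)\,dW_t+\Big(\frac\kappa2-3\Big)h_t''(W_t)\,dt,\qquad
dh_t(O_t)=\frac{2h_t'(W_t)^2\,dt}{h_t(O_t)-h_t(W_t)}.
\]
So the pair $(h_t(W_t),h_t(O_t))$ solves \eqref{eqn::sde} in the time $\int h_t'(W_t)^2dt$. Localising by stopping times that increase to $T$ gives the first statement.

If $\kappa<4$, the curve in $H_B$ does not touch its left boundary, so $T=\infty$ almost surely under its law. On $\{T=\infty\}$ we have $h_t'(W_t)\le h_t'(O_t)\le1$, and $h_t'(W_t)\to1$ along the exit times of large discs \cite[Lemma 6.2]{LSW03}. Thus the density converges to the finite limit $e^{c\,m(\zeta,B)}/M_0$. The two laws are therefore equivalent on $\{T=\infty\}$, and \eqref{eqn::simple_restriction} follows.
\end{proof}

\begin{lemma}\label{lem::ig}
Fix $\kappa\in(4,8)$ and $\rho>\kappa-6$. Set $\tk=16/\kappa$ and $\tr=4(\rho+6-\kappa)/\kappa-2$. Let $\zeta$ be an $\SLE_{\tk}(\tr)$ from $0$ to $\infty$ with force point $0^+$, and let $D$ be the component of $\HH\setminus\zeta$ adjacent to $(-\infty,0)$. Given $\zeta$, let $\eta$ be an $\SLE_\kappa(\kappa-6)$ in $D$ from $\infty$ to $0$ with force point on the side of $\zeta$.

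Then $\eta$ is an $\SLE_\kappa(\rho)$ in $\HH$ from $\infty$ to $0$ with force point on the side of $(0,\infty)$. Moreover,
\begin{equation}\label{eqn::dual_constants}
c(\tk)=c(\kappa),\qquad\alpha(\tk,\tr)=\alpha(\kappa,\rho).
\end{equation}
\end{lemma}
\begin{proof}
This is a case of the description of a counterflow line given a flow line \cite[Section 1.2 and Section 7]{MS16a}. We record the boundary values. Put $\lambda=\pi/\sqrt{\tk}$, $\lambda'=\pi/\sqrt\kappa$ and $\chi=2/\sqrt{\tk}-\sqrt{\tk}/2$. Take a Gaussian free field with boundary values $-\lambda'+\pi\chi$ on $(-\infty,0)$ and $\lambda'(1+\rho)-\pi\chi$ on $(0,\infty)$. Its counterflow line from $\infty$ to $0$ is an $\SLE_\kappa(\rho)$.

Subtracting $3\pi\chi/2$ gives the boundary values $-\lambda$ and $\lambda(1+\tr)$. So the flow line $\zeta$ of angle $-3\pi/2$ is an $\SLE_{\tk}(\tr)$. The counterflow line stays to the left of $\zeta$, and given $\zeta$ it is the counterflow line of the field in $D$. After mapping $D$ to $\HH$, the boundary value on the image of $\zeta$ is
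\[
-\lambda+\tfrac32\pi\chi=\lambda'(\kappa-5)-\pi\chi,
\]
which is the value for the weight $\kappa-6$. Substitution in \eqref{eqn::constants} gives \eqref{eqn::dual_constants}.
\end{proof}

\subsection{CLE}

From now on $\kappa\in(4,8)$ and $\Gamma$ is a non-nested $\CLE_\kappa$ in $\HH$. Nested loops would not change any of the theorems. We use the following known facts. See \cite[Sections 4 and 5]{She09}, whose assumptions were verified in \cite{MS16a,MS16b,MS17}, and also \cite{GMQ21,MSW17,MW17}.

\begin{enumerate}
\item[(C1)] The law of $\Gamma$ is invariant under conformal and anticonformal automorphisms of $\HH$. For each $\epsilon>0$, only finitely many loops have diameter larger than $\epsilon$. A fixed point almost surely lies on no loop. Every arc of a loop surrounds an open set, so each filled loop is the closure of its interior.

\item[(C2)] Let $A$ be a hull. Given the loops that meet $A$, the loops in the components of $\HH\setminus\Gamma[A]$ adjacent to an arc of $\partial\HH$ form independent $\CLE_\kappa$'s in these components.

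\item[(C3)] The \emph{exploration} $\eta^0$ follows $[0,\infty)$. Each time it meets a loop, it traces that loop clockwise until the loop returns to $[0,\infty)$. It is an $\SLE_\kappa(\kappa-6)$ with force point $0^+$, and the traced arcs correspond to the excursions of $O-W$ from $0$.

Condition on $\eta^0$ up to a stopping time. The configurations in the different complementary components are independent. If $O=W$, the unbounded component carries a $\CLE_\kappa$. The rest of an unfinished loop is an $\SLE_\kappa$ to the starting point of that loop, in the component that contains it. The components lying to the left of the traced arcs, and to the left of these $\SLE_\kappa$ curves, carry independent $\CLE_\kappa$'s.

\item[(C4)] Each loop lies in the closure of a single component of the complement of any other loop. A loop meets $\R$, and meets each other loop, in a totally disconnected set. No real point lies on two loops. (We use (C4) only for $\kappa\le6$.)
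\end{enumerate}

For a non-trivial interval $I=[x,y]$, let $K_I$ be the union of $\Gamma[I]$ and of the bounded components of $\HH\setminus\Gamma[I]$, together with their boundaries. It is the hull of the exploration started at $x$ and stopped on hitting $[y,\infty)$. At that time $O=W$.

We also need a support property \cite[Lemma 2.5]{MW17}. If $\zeta$ is a simple curve in $\HH$ from $x$ to a point of $(y,\infty)$ and $\epsilon>0$, then with positive probability the exploration stays within distance $\epsilon$ of $\zeta$ until it hits $[y,\infty)$.

Finally, let $A$ be a hull with $A\cap[0,\infty]=\emptyset$. The curve $\eta^0$ separates $(-\infty,0)$ from all the loops that meet $[0,\infty)$. Therefore
\begin{equation}\label{eqn::avoid}
\{\eta^0\cap A=\emptyset\}=\{\Gamma[A]\cap[0,\infty]=\emptyset\}\quad\text{almost surely.}
\end{equation}

\section{Brownian Constructions for $4<\kappa<8$}

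\subsection{Change of domain}

The goal of this subsection is to compare the loops that meet a hull $A$ in two different domains.

\begin{proposition}\label{prop::domain}
Let $A$ be a hull and let $K$ be a simple hull disjoint from $A$. Let $\Gamma$ and $\Gamma'$ be $\CLE_\kappa$'s in $\HH$ and $\HH\setminus K$. For every measurable function $\varphi\ge0$ on compact sets that vanishes on the sets meeting $K$,
\begin{equation}\label{eqn::domain}
\E\big[\varphi(\Gamma'[A])\big]=\E\big[\varphi(\Gamma[A])\,e^{c\,m(\Gamma[A],K)}\big].
\end{equation}
\end{proposition}

We first treat the random hulls $K_I$.

\begin{lemma}\label{lem::joint}
Let $A$ be a hull, let $I$ be a closed interval disjoint from $A$, and set $B=\Gamma[A]$. On the event $\{B\cap K_I=\emptyset\}$, the law of $(B,K_I)$ has density $e^{c\,m(B,K_I)}$ with respect to the product of its marginals. Consequently, for almost every realisation $K$ of $K_I$ disjoint from $A$, the identity \eqref{eqn::domain} holds for all $\varphi$.
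\end{lemma}
\begin{proof}
We may assume $I=[0,y]$. Condition on $B$, and suppose that $B\cap I=\emptyset$. Then all the loops that meet $I$ belong to the ensemble in $H_B$, which is a $\CLE_\kappa$ by (C2). So $K_I$ is the hull of an $\SLE_\kappa(\kappa-6)$ in $H_B$ at the time $\sigma$ when it hits $[y,\infty)$, as long as this hull avoids $B$.

Apply Lemma \ref{lem::mart} with $\rho=\kappa-6$. We have $\alpha(\kappa,\kappa-6)=0$, and $O=W$ at times $0$ and $\sigma$. By \eqref{eqn::M_zero}, $M_\sigma/M_0=e^{c\,m(K_I,B)}$. This proves the first statement.

Now condition on $K_I$ instead. By (C3), the loops in $\HH\setminus K_I$ form a $\CLE_\kappa$. If $K_I\cap A=\emptyset$, they include all the loops that meet $A$. Comparing the two descriptions of the joint law gives the second statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop::domain}]
After a M\"obius map, $A$ and $K$ are bounded. It suffices to treat a function $\varphi$ that is bounded, continuous for the Hausdorff metric, and zero on the sets within distance $r$ of $K$, for some $r>0$. For small $s>0$, let $A_s$ be the closed $s$-neighbourhood of $A$ in $\overline\HH$. It is a hull disjoint from $K$.

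Take simple curves that surround $K$ more and more closely. The support property, Lemma \ref{lem::joint} and Fubini's theorem provide deterministic hulls $K_n\supset K$ with two properties. They converge to $K$ in the Hausdorff metric and in the sense of Carath\'eodory. Also, \eqref{eqn::domain} holds for the pair $(A_s,K_n)$ for all $n$ and almost every small $s$.

Let $\psi_n:\HH\setminus K_n\to\HH\setminus K$ be the conformal map with $\psi_n(z)-z\to0$ at infinity. By reflection, $\psi_n$ converges to the identity uniformly on each subset of $\overline\HH$ at positive distance from $K$. Since $\psi_n^{-1}(\Gamma')$ is a $\CLE_\kappa$ in $\HH\setminus K_n$, for large $n$ we have
\begin{equation}\label{eqn::approx}
\E\big[\varphi\big(\psi_n^{-1}(\Gamma'[\psi_n(A_s)])\big)\big]
=\E\big[\varphi(\Gamma[A_s])\,e^{c\,m(\Gamma[A_s],K_n)}\big].
\end{equation}

There are only countably many loops. So, for almost every $s$, almost surely no loop of $\Gamma'$ is at distance exactly $s$ from $A$. Fix such an $s$. Then each loop meets $\psi_n(A_s)$ for all large $n$ if it meets $A_s$, and misses $\psi_n(A_s)$ for all large $n$ otherwise.

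If $\Gamma'[A_s]\cap K=\emptyset$, local finiteness shows that the set on the left of \eqref{eqn::approx} converges to $\Gamma'[A_s]$. Otherwise that set eventually comes within distance $r$ of $K$. In both cases the integrand converges to $\varphi(\Gamma'[A_s])$. On the right, where $\varphi\ne0$, the masses $m(\Gamma[A_s],K_n)$ are bounded by a constant for large $n$ and converge to $m(\Gamma[A_s],K)$. Dominated convergence gives \eqref{eqn::domain} for $(A_s,K)$.

Finally, let $s\downarrow0$ along such values. By local finiteness, $\Gamma[A_s]$ and $\Gamma'[A_s]$ decrease to $\Gamma[A]$ and $\Gamma'[A]$. Dominated convergence applies again.
\end{proof}

\subsection{Proof of Theorems \ref{thm::excursions} and \ref{thm::loops}}

\begin{proof}[Proof of Theorem \ref{thm::excursions}]
The map $z\mapsto1/\bar z$ preserves the laws of $\Gamma$ and $R_\beta$. We may therefore take $\eta$ to run from $\infty$ to $0$, with force point on the side of $(0,\infty)$. Let $A$ be a hull with $A\cap[0,\infty]=\emptyset$, and set $B=\Gamma[A]$. The sets $\Gamma[R_\beta]$ and $A$ are disjoint if and only if $R_\beta$ and $B$ are disjoint. By \eqref{eqn::restriction},
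\begin{equation}\label{eqn::lhs}
\PP\big[\Gamma[R_\beta]\cap A=\emptyset\big]=\E\big[\Phi_B'(0)^\beta1_{\{B\cap[0,\infty]=\emptyset\}}\big].
\end{equation}
By Lemma \ref{lem::law}, it is enough to show that this equals $\PP[\eta\cap A=\emptyset]$. For $\rho=\kappa-6$, this is \eqref{eqn::avoid}.

Suppose $\rho>\kappa-6$. Construct $\eta$ from $\zeta$ as in Lemma \ref{lem::ig}, with $\zeta$ independent of $\Gamma$. Let $K$ be the closure of $\HH\setminus D$. This is a simple hull, since $\zeta$ is a simple curve that avoids $(-\infty,0)$. Given $\zeta$, the curve $\eta$ is the exploration along $\zeta$ of a $\CLE_\kappa$ in $D$, which we call $\Gamma'$. By \eqref{eqn::avoid} in $D$ and Proposition \ref{prop::domain},
\[
\PP[\eta\cap A=\emptyset\mid\zeta]
=\PP\big[\Gamma'[A]\cap K=\emptyset\mid\zeta\big]
=\E\big[e^{c\,m(B,\zeta)}1_{\{B\cap K=\emptyset\}}\mid\zeta\big].
\]
All three terms vanish if $A$ meets $K$. Take expectations, and integrate first over $\zeta$ with $B$ fixed. By \eqref{eqn::simple_restriction} for $(\tk,\tr)$ and by \eqref{eqn::dual_constants}, the result is the right side of \eqref{eqn::lhs}.
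\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::loops}]
A compact set $B$ disjoint from $K$ avoids $K^+$ with probability $e^{-|c|m(B,K)}$. Let $A$ be a hull disjoint from $K$. If $\kappa\le6$, then $c\ge0$, and Proposition \ref{prop::domain} gives
\begin{align*}
\PP\big[\Gamma'[K^+]\cap A=\emptyset\big]
&=\E\big[e^{-c\,m(\Gamma'[A],K)}1_{\{\Gamma'[A]\cap K=\emptyset\}}\big]\\
&=\PP\big[\Gamma[A]\cap K=\emptyset\big]=\PP\big[\Gamma[K]\cap A=\emptyset\big].
\end{align*}
If $\kappa\ge6$, then $c\le0$, and in the same way
\[
\PP\big[\Gamma[K^+]\cap A=\emptyset\big]
=\E\big[e^{c\,m(\Gamma[A],K)}1_{\{\Gamma[A]\cap K=\emptyset\}}\big]
=\PP\big[\Gamma'[K]\cap A=\emptyset\big].
\]
For hulls $A$ that meet $K$, all these avoidance probabilities vanish. We conclude by Lemma \ref{lem::law}.
\end{proof}

\section{Positive Association}

\subsection{Definitions and statements}

Until the proof of Theorem \ref{thm::fkg}(ii), we assume $\kappa\in(4,6]$. We work with finitely many points at a time. Let $Z=\{z_1,\dots,z_n\}\subset\HH$.

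The \emph{CLE pattern} $\LS(\Gamma,Z)$ is the collection of those subsets of $Z$ that are contained in some filled loop of $\Gamma$. In another simply connected domain, it is defined by mapping to $\HH$.

We need a second kind of pattern, which describes a partly traced loop. Let $p\le w<o\le\infty$ and set $J=\partial\HH\setminus[p,o]$. Let $\eta$ be an $\SLE_\kappa$ from $w$ to $o$, and put independent $\CLE_\kappa$'s in the components of $U=U_J(\eta)$. Let $*$ be an extra symbol. The \emph{Dobrushin pattern} with data $(p,w,o)$ consists of all subsets of $(Z\setminus U)\cup\{*\}$, together with the sets in the CLE patterns of the components of $U$. One should think of $[w,o]$ and $[p,w]$ as the inner and outer sides of the traced part of a loop, and of $*$ as the filling of that loop.

Patterns are ordered by inclusion. Those of either kind form a finite partially ordered set.

\begin{proposition}\label{prop::patterns}
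For $\kappa\in(4,6]$, every CLE pattern and every Dobrushin pattern is positively associated.
\end{proposition}

We first describe how a pattern splits during the exploration.

\begin{lemma}\label{lem::topology}
Almost surely the following holds. Let $\gamma\in\Gamma$ and let $V\subset\HH$ be a domain disjoint from $\gamma$. Suppose that $\partial V$ contains a non-trivial continuum $C$ covered by $\R$ and by loops other than $\gamma$ that meet $\R$. Then $V\cap\fil(\gamma)=\emptyset$.
\end{lemma}
\begin{proof}
Otherwise $V$ lies in a bounded component $\Omega\subset\HH$ of $\C\setminus\gamma$. By (C4), $C\cap\gamma$ is a countable union of totally disconnected compact sets, so it is not all of $C$. A point of $C\setminus\gamma$ lies in $\Omega$. Hence it lies on a loop $\gamma'\ne\gamma$ that meets $\R$. By (C4), $\gamma'\subset\overline\Omega$. Then $\gamma'\cap\R\subset\gamma$, which contradicts (C4).
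\end{proof}

Run the exploration $\eta^0$. During an excursion of $O-W$, let $[P_t,O_t]$ be the part of the boundary of $g_t(\HH\setminus K_t)$ that comes from the current traced arc. Thus $P_t\le W_t$, and $\partial_tP_t=2/(P_t-W_t)$ while $P_t<W_t$. Almost surely, each point of $Z$ is eventually cut off from $\infty$ in a component of one of three types:
\begin{enumerate}
\item[(a)] the boundary of the component lies on a single traced arc;
\item[(b)] the component lies to the left of $\eta^0$, and its boundary also contains a non-trivial continuum covered by $\R$ and by earlier traced arcs;
\item[(c)] the component is cut off at the end of an excursion, and it contains the rest of the corresponding loop.
\end{enumerate}

\begin{lemma}\label{lem::split}
Let $t$ be a stopping time with $W_t<O_t$, or let $t=\infty$. Given $\eta^0[0,t]$, the pattern $\LS(\Gamma,Z)$ is an increasing function of the following conditionally independent patterns:
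\begin{itemize}
\item a CLE pattern for each component of type (b);
\item a Dobrushin pattern with $p=w$ for each component of type (c);
\item if $t<\infty$, the Dobrushin pattern with data $(P_t,W_t,O_t)$ of the images under $g_t$ of the points not yet cut off.
\end{itemize}
\end{lemma}
\begin{proof}
By (C3), the curves and ensembles that define these patterns have the stated laws and are conditionally independent. Complete each traced loop $\gamma$, including the current one. A complementary component whose boundary lies on $\gamma$ is contained in $\fil(\gamma)$, and so are the filled loops inside it. These loops add nothing to the pattern. Every other component is disjoint from $\fil(\gamma)$ by Lemma \ref{lem::topology}. Hence $Z\cap\fil(\gamma)$ consists of the points in the type (a) components of $\gamma$, and of the points grouped with $*$ in the Dobrushin pattern of $\gamma$.

Now let $\gamma$ be a loop in one of the remaining components $V$. By Lemma \ref{lem::topology}, $\fil(\gamma)$ contains no point of another component. It contains a component of $V\setminus\gamma$ exactly when that component is not adjacent to an arc of $\partial V$. This condition is preserved by mapping $V$ to $\HH$. So these loops contribute exactly the CLE pattern of $V$, and the lemma follows.
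\end{proof}

A Dobrushin pattern splits in the same way along its curve $\eta$, directly from the definition and the domain Markov property. Take $o=\infty$. Let $P_t=g_t(p)$, replaced by the image of the leftmost point of $K_t\cap\R$ once $p$ is swallowed. A point that has been cut off is either grouped with $*$ or lies in a finished component of $U$. The other points carry the Dobrushin pattern with data $(P_t,W_t,\infty)$.

\subsection{Comparison principle for the starting point}

For a function $F$ on Dobrushin patterns, let $u_F(p,w,o;z_1,\dots,z_n)$ be its expectation.

\begin{lemma}\label{lem::monotone}
If $F$ is increasing, then $u_F$ is non-increasing in $w\in[p,o)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a $\CLE_\kappa$ in $\HH$. Independently, take a Poisson process of excursions with both endpoints in $[p,o]$, with the intensity that corresponds to $\beta=\alpha(\kappa,0)\ge0$. Let $R^w$ be the union of $[w,o]$ and of the excursions with both endpoints in $[w,o]$. Set $U^w=U_J(\Gamma[R^w])$.

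By Theorem \ref{thm::excursions} with $\rho=0$ and conformal invariance, $U^w$ has the law of $U_J(\eta)$ for an $\SLE_\kappa$ from $w$ to $o$. By (C2), the loops in its components are conditionally independent $\CLE_\kappa$'s. These components are Jordan domains, because the left boundary of $\SLE_\kappa$ is a simple curve \cite[Theorem 1.4]{MS16a}. So, for a loop in one of them, filling commutes with the uniformising map.

Each component of $U^w$ has a real interval on its boundary. By Lemma \ref{lem::topology}, it is disjoint from the filling of every loop that lies outside it. It follows that
\[
\LS(\Gamma,Z)\ \cup\ \big\{S:\ S\subset(Z\setminus U^w)\cup\{*\}\big\}
\]
is a Dobrushin pattern with data $(p,w,o)$. As $w$ decreases, $R^w$ grows and $U^w$ shrinks, so this pattern grows.
\end{proof}

\subsection{Sign of the derivative}

\begin{lemma}\label{lem::smooth}
For every $F$, the function $u_F$ is smooth on the set where $p<w<o$ and the $z_i$ are distinct.
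\end{lemma}
\begin{proof}
By M\"obius invariance, we may take $o=\infty$ and $w=0$. We regard $u=u_F$ as a function of $x=(p,z_1,\dots,z_n)$ in an open subset of $\R^{2n+1}$. It is continuous. Indeed, $p$ can be fixed by scaling, and then the pattern is almost surely locally constant in the $z_i$ by (C1).

Let $x_t=(g_t(p)-W_t,g_t(z_1)-W_t,\dots,g_t(z_n)-W_t)$. From every starting point, $u(x_t)$ is a bounded martingale until $p$ or one of the $z_i$ is swallowed. The generator of $x_t$ is $\mathcal L=\frac\kappa2V^2+V_0$, where the vector fields $V$ and $V_0$ have complex components $(1,\dots,1)$ and $(2/p,2/z_1,\dots,2/z_n)$.

Let $\phi$ be a test function. Cut off the coefficients outside a compact neighbourhood of its support, and let $Q_t$ be the semigroup of the resulting diffusion. The probability of leaving that neighbourhood by time $t$ is $o(t)$, uniformly on the support of $\phi$. Thus
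\[
0=\lim_{t\to0}\frac1t\int(Q_tu-u)\,\phi=\int u\,\mathcal L^*\phi,
\]
so $\mathcal Lu=0$ in the sense of distributions.

The $k$-fold bracket of $V$ with $V_0$ is a non-zero multiple of $(p^{-k-1},z_1^{-k-1},\dots,z_n^{-k-1})$. The $2n+1$ numbers $1/p$, $1/z_i$, $1/\bar z_i$ are distinct and non-zero. By the Vandermonde determinant, the brackets with $1\le k\le2n+1$ span $\R^{2n+1}$. H\"ormander's theorem \cite{Hor67} shows that $u$ is smooth.
\end{proof}

\begin{lemma}\label{lem::covariance}
Let $\LS$ be a CLE pattern with exploration $\eta=\eta^0$, or a Dobrushin pattern with curve $\eta$. For increasing $F$ and $G$,
\[
\Cov\big(\E[F(\LS)\mid\eta],\ \E[G(\LS)\mid\eta]\big)\ge0.
\]
\end{lemma}
\begin{proof}
In the Dobrushin case take $o=\infty$ and $O_t\equiv\infty$. In both cases the filtration $(\LF_t)$ of $\eta$ is generated by the driving Brownian motion $\omega$. For $\eta^0$, this holds because $(O-W)/\sqrt\kappa$ is a Bessel process of dimension $3-8/\kappa>1$. By martingale representation,
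\[
\E[F(\LS)\mid\LF_t]=\E[F(\LS)]+\int_0^t\xi^F_s\,d\omega_s.
\]
The covariance in the statement equals $\E\int_0^\infty\xi_t^F\xi_t^G\,dt$. It is enough to show that $\xi_t^F\le0$ for almost every $t$, since the same will hold for $G$.

Call $t$ \emph{regular} if $P_t<W_t<O_t$ and no point of $Z$ is cut off at time $t$. Regular times form an open set. Its complement has measure zero, because a Loewner curve spends zero capacity time on the boundary \cite[Lemma 2.5]{MS16a}. For $\eta^0$, we apply this fact from the start of each of its countably many excursions.

Fix a rational $s$. On the event that $s$ is regular, let $\sigma$ be the next time that is not regular. Let $Z'$ be the set of points not cut off by time $s$. Write $F(\LS)$ as in Lemma \ref{lem::split}, or as in the paragraph following it, and average over the patterns of the components already cut off. This gives an $\LF_s$-measurable increasing function $\hat F$ of the Dobrushin pattern of $Z'$. No point is cut off and no excursion ends during $[s,\sigma)$, so
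\[
\E[F(\LS)\mid\LF_t]=u_{\hat F}\big(P_t,W_t,O_t;g_t(Z')\big),\qquad s\le t<\sigma.
\]
On this interval every argument other than $W_t$ has finite variation. By Lemma \ref{lem::smooth} and It\^o's formula, $\xi_t^F=\sqrt\kappa\,\partial_wu_{\hat F}$ there. This is non-positive by Lemma \ref{lem::monotone}. The intervals $[s,\sigma)$ cover all regular times, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm::fkg}}

\begin{proof}[Proof of Proposition \ref{prop::patterns}]
We argue by induction on $n=|Z|$, the case $n=0$ being trivial. Let $\delta\in[0,1]$ be the supremum of $-\Cov(F,G)$ over all CLE patterns with $n$ points and all increasing $F,G$ with values in $[0,1]$. For either kind of pattern, Lemma \ref{lem::covariance} gives
\begin{equation}\label{eqn::total}
\Cov(F,G)\ge\E\big[\Cov(F,G\mid\eta)\big].
\end{equation}

Given $\eta$, the pattern is an increasing function of independent patterns attached to the components. Independent positively associated variables are jointly positively associated. By the induction hypothesis, the conditional covariance is therefore non-negative, unless all $n$ points lie in one component that carries a pattern.

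For a Dobrushin pattern, that component carries a CLE pattern. So \eqref{eqn::total} shows that $\Cov(F,G)\ge-\delta$ for Dobrushin patterns with $n$ points.

Now consider a CLE pattern. Components of type (a) exist by (C1). Hence some deterministic point $z_0\in\HH$ lies in one with probability $\theta>0$. By M\"obius invariance we may assume $z_1=z_0$. If $z_1$ lies in a component of type (a), the conditional covariance is non-negative. Otherwise it is at least $-\delta$, by the definition of $\delta$ and the previous paragraph. Thus \eqref{eqn::total} gives $\delta\le(1-\theta)\delta$, and so $\delta=0$. This proves the statement for both kinds of pattern.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::fkg}(i)]
Let $Q\subset\HH$ be countable and dense. Let $\Sigma(\Gamma)$ be the $\{0,1\}$-valued array, indexed by the finite subsets of $Q$, that records which of them lie in a filled loop. By Proposition \ref{prop::patterns}, increasing cylinder events for $\Sigma$ are positively correlated. The same then holds for closed increasing sets, since these are decreasing limits of increasing cylinder events.

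Let $\Omega_0$ be the set of locally finite ensembles whose filled loops are the closures of their interiors. It has probability one by (C1). On $\Omega_0$, the inequality $\Sigma(\Gamma)\le\Sigma(\Gamma')$ implies $\Gamma\preceq\Gamma'$. To see this, take $\gamma\in\Gamma$ and exhaust $Q\cap\fil(\gamma)$ by finite sets. Each of them lies in a filled loop of $\Gamma'$. By local finiteness, one loop of $\Gamma'$ works for infinitely many of them, and its filling contains $\fil(\gamma)$.

Let $E$ be an increasing event and let $\epsilon>0$. By Lusin's theorem, there is a compact set $C\subset\Sigma(E\cap\Omega_0)$ with $\PP[\Sigma\in C]\ge\PP[E]-\epsilon$. The set $C^\uparrow$ of arrays that dominate an element of $C$ is closed and increasing, and $\{\Sigma\in C^\uparrow\}\cap\Omega_0\subset E$. So increasing events are approximated in probability by closed increasing sets of arrays, and are positively correlated. Integrating over level sets gives the inequality for bounded increasing functions.
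\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::fkg}(ii)]
Now $\kappa\in(6,8)$, so $c<0$. A connected subset of $\overline\HH$ that meets $\R$ and meets $\fil(\gamma)$ must meet $\gamma$. Applying this to $I_j$ and to $\overline\HH\setminus D_j$ shows that $E_j$ is decreasing. We have $E_j=\{K_{I_j}\subset D_j\}$, and this event has positive probability by the support property.

Apply Lemma \ref{lem::joint} with $A=I_1$ and $I=I_2$. On $E_1\cap E_2$ the sets $\Gamma[I_1]$ and $K_{I_2}$ are disjoint. Let $B$ and $K$ be independent copies of these two sets. Then
\[
\PP[E_1\cap E_2]=\E\big[e^{c\,m(B,K)}1_{\{B\subset D_1\}}1_{\{K\subset D_2\}}\big].
\]
Both sets contain loops, so $m(B,K)>0$ almost surely. The right side is therefore strictly less than $\PP[E_1]\,\PP[E_2]$.
\end{proof}

\begin{remark}
For $\kappa\in[6,8)$, Lemma \ref{lem::joint} also gives an inequality of van den Berg--Kesten type. For arbitrary measurable sets $\mathcal A$ and $\mathcal B$,
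\[
\PP\big[\Gamma[A]\in\mathcal A,\ K_I\in\mathcal B,\ \Gamma[A]\cap K_I=\emptyset\big]
\le\PP\big[\Gamma[A]\in\mathcal A\big]\,\PP[K_I\in\mathcal B].
\]
For $\kappa\in(4,6)$ it fails, as the events $E_1$ and $E_2$ show.
\end{remark}

\begin{thebibliography}{MSW17}
\small
\bibitem[CN06]{CN06} F. Camia and C. M. Newman. Two-dimensional critical percolation: the full scaling limit. \emph{Comm. Math. Phys.} 268, 2006.

\bibitem[Dub05]{Dub05} J. Dub\'edat. SLE$(\kappa,\rho)$ martingales and duality. \emph{Ann. Probab.} 33, 2005.

\bibitem[Dub07]{Dub07} J. Dub\'edat. Commutation relations for Schramm--Loewner evolutions. \emph{Comm. Pure Appl. Math.} 60, 2007.

\bibitem[Dub15]{Dub15} J. Dub\'edat. SLE and Virasoro representations: localization. \emph{Comm. Math. Phys.} 336, 2015.

\bibitem[GMQ21]{GMQ21} E. Gwynne, J. Miller and W. Qian. Conformal invariance of $\CLE_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$. \emph{Int. Math. Res. Not.}, 2021.

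\bibitem[HP91]{HP91} I. Herbst and L. Pitt. Diffusion equation techniques in stochastic monotonicity and positive correlations. \emph{Probab. Theory Related Fields} 87, 1991.

\bibitem[H\"or67]{Hor67} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119, 1967.

\bibitem[KS19]{KS19} A. Kemppainen and S. Smirnov. Conformal invariance of boundary touching loops of FK Ising model. \emph{Comm. Math. Phys.} 369, 2019; and its sequel, arXiv:1609.08527.

\bibitem[LSW03]{LSW03} G. Lawler, O. Schramm and W. Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16, 2003.

\bibitem[LW04]{LW04} G. Lawler and W. Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields} 128, 2004.

\bibitem[MS16a]{MS16a} J. Miller and S. Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164, 2016.

\bibitem[MS16b]{MS16b} J. Miller and S. Sheffield. Imaginary geometry III: reversibility of $\SLE_\kappa$ for $\kappa\in(4,8)$. \emph{Ann. of Math.} 184, 2016.

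\bibitem[MS17]{MS17} J. Miller and S. Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem[MSW17]{MSW17} J. Miller, S. Sheffield and W. Werner. CLE percolations. \emph{Forum Math. Pi} 5, 2017.

\bibitem[MW17]{MW17} J. Miller and H. Wu. Intersections of SLE paths: the double and cut point dimension of SLE. \emph{Probab. Theory Related Fields} 167, 2017.

\bibitem[OAI26a]{OAI26a} OpenAI. Square-lattice FK interfaces and nested loops for $1\le q<4$. Preprint, github.com/openai/math, September 2026.

\bibitem[OAI26b]{OAI26b} OpenAI. Conformal limits of critical square-lattice random-cluster interfaces. Preprint, github.com/openai/math, October 2026.

\bibitem[PW19]{PW19} E. Peltola and H. Wu. Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF. \emph{Comm. Math. Phys.} 366, 2019.

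\bibitem[She09]{She09} S. Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147, 2009.

\bibitem[SW12]{SW12} S. Sheffield and W. Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.} 176, 2012.

\bibitem[Wer05]{Wer05} W. Werner. Conformal restriction and related questions. \emph{Probab. Surv.} 2, 2005.

\bibitem[WW13]{WW13} W. Werner and H. Wu. From CLE$(\kappa)$ to SLE$(\kappa,\rho)$'s. \emph{Electron. J. Probab.} 18, 2013.
\end{thebibliography}

\end{document}
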